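# The BBP transition for sample canonical correlation coefficients under a sharp third moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widetilde{\mathbf x}=A\mathbf z+\mathbf C_1^{1/2}\mathbf x\in\mathbb R^p$ and $\widetilde{\mathbf y}=B\mathbf z+\mathbf C_2^{1/2}\mathbf y\in\mathbb R^q$, where $\mathbf x,\mathbf y,\mathbf z$ are independent vectors with i.i.d. standardized entries and $\mathbf z$ has fixed dimension. We study the largest sample canonical correlations of $n$ observations when $p$ and $q$ are proportional to $n$. Ma and Yang proved the BBP transition for this model when the noise entries have tails $o(t^{-4})$, a condition that was believed to be sharp. We show that the correct exponent is three. If the entries of $\mathbf x$ and $\mathbf y$ have comparable tails, then the transition, including the Tracy–Widom law for the non-outliers, holds if and only if these tails are $o(t^{-3})$. Unequal tails can compensate each other: finite moments of orders $a,b>2$ with $a+b=6$ suffice. The result is also new in the null case, where it disproves a conjecture of Yang.

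## 1 Introduction

Canonical correlation analysis (CCA), which goes back to Hotelling [12], measures the linear dependence between two random vectors $\widetilde{\mathbf x}\in\mathbb R^p$ and $\widetilde{\mathbf y}\in\mathbb R^q$. The squared population canonical correlation coefficients (CCCs) $t_1\ge t_2\ge\cdots$ are the eigenvalues of $\Sigma_{xx}^{-1}\Sigma_{xy}\Sigma_{yy}^{-1}\Sigma_{yx}$, formed from the covariance and cross-covariance matrices. Arrange $n$ independent observations as the columns of $\mathcal X$ and $\mathcal Y$. The squared sample CCCs $\widetilde\lambda_1\ge\widetilde\lambda_2\ge\cdots$ are the eigenvalues of
$$(\mathcal X\mathcal X^\top)^{-1}\mathcal X\mathcal Y^\top(\mathcal Y\mathcal Y^\top)^{-1}\mathcal Y\mathcal X^\top .$$
Equivalently, they are the squared cosines of the principal angles between the two row spaces. We are interested in the regime where $p$ and $q$ are comparable to $n$.

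We first recall what is known for independent vectors. The limiting spectral distribution was found by Wachter [22] for Gaussian data and extended to general entries in [25]. The Tracy–Widom law for the largest eigenvalue was proved in [13] for Gaussian data and in [10] when all moments exist. Yang [23] obtained it for noise entries $\hat x,\hat y$ satisfying
$$\lim_{t\to\infty}t^4\big[\mathbb P(|\hat x|>t)+\mathbb P(|\hat y|>t)\big]=0. \tag{1.1}$$
The analogous condition is necessary and sufficient for Wigner matrices [14] and sample covariance matrices [6]. It is conjectured in [23, Remark 2.8] that (1.1) is necessary for CCA as well.

For Gaussian vectors with finite rank correlations, Bao, Hu, Pan and Zhou [3] found a transition of Baik–Ben Arous–Péché (BBP) type [2]. Each $t_i$ above a threshold $t_c$ creates an outlier, and the next eigenvalues have Tracy–Widom fluctuations. Ma and Yang [18, Theorem 2.14] extended this to all distributions satisfying (1.1), and expressed the belief that (1.1) is sharp. The fluctuations of the outliers were then found in [24] under stronger moment assumptions. To our knowledge, (1.1) has remained the weakest general condition, both with and without correlations.

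We improve these results as follows.

- Theorem 2.3 proves the BBP transition, including the joint Tracy–Widom limit, with $t^3$ in place of $t^4$ in (1.1). It allows one tail to be heavier still if the other is lighter. No symmetry is assumed.
- Theorem 2.4 shows that the transition fails unless $t^6\,\mathbb P(|\hat x|>t)\,\mathbb P(|\hat y|>t)\to0$.
- Corollary 2.5 shows that this last condition is necessary and sufficient for comparable tails, and for ordered regularly varying tails.

The reason for the new exponent is geometric. A huge entry turns one row of a data matrix towards a coordinate axis of $\mathbb R^n$. This creates a spurious correlation only if a row of the other matrix turns towards the same axis. The expected number of such coincidences is of order $n^3\,\mathbb P(|\hat x|>\sqrt n)\,\mathbb P(|\hat y|>\sqrt n)$.

A related mechanism is known for sample correlation matrices, where the rows of one matrix are normalized separately. There, tails $o(t^{-3})$ characterize the universal central limit theorem for linear statistics [16]. Phase transitions of the extreme eigenvalues are studied in [15, 17], and [15] shows that outliers come from large entries sharing a column. In CCA each matrix is whitened as a whole, so a different analysis is needed.

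Our proof uses the linearization of [23]. We first bound the entries of its resolvent by conditioning on the large entries of the data, in the spirit of [14, 1, 4]. We then perform a Green function comparison [8] one row at a time, as in [19]. A cutoff inside the test function, a device used in [20], removes the need for eigenvalue rigidity in the heavy-tailed model. The main point is that a row enters only through *traceless* quadratic forms in its direction. Its large fourth moment is therefore multiplied by the variance of the diagonal resolvent entries, which is governed by the fourth moments of the other rows. This produces a product of two tail quantities.

We write $a\lesssim b$ for $a=O(b)$, and $a\sim b$ if also $b\lesssim a$. The constants $c,C>0$ may change from line to line. The operator, Hilbert–Schmidt and maximum entry norms are $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_{\max}$.

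## 2 The model and main results

### 2.1 The model

Row spaces are unchanged by invertible transformations on the left. We may therefore take $\mathbf C_1$ and $\mathbf C_2$ to be identities and consider
$$\mathcal X=X+AZ,\qquad \mathcal Y=Y+BZ .$$

**Assumption 2.1.**

(i) $X,Y,Z$ are independent matrices of sizes $p\times n$, $q\times n$, $r\times n$. Their entries are i.i.d. copies of $n^{-1/2}\hat x$, $n^{-1/2}\hat y$, $n^{-1/2}\hat z$ respectively, where $\hat x,\hat y,\hat z$ are fixed real random variables with mean zero and variance one.

(ii) $c_1=p/n$ and $c_2=q/n$ converge to positive limits whose sum is less than one.

(iii) $r\ge0$ is fixed, and $A,B$ are deterministic with $\|A\|+\|B\|=O(1)$.

Let $P_{\mathcal X}$ be the orthogonal projection onto the row space of $\mathcal X$. We define $\widetilde\lambda_i$ as the $i$-th largest eigenvalue of $P_{\mathcal X}P_{\mathcal Y}P_{\mathcal X}$, and $\lambda_i$ as that of $P_XP_YP_X$. The numbers $t_i$ are the squared singular values of
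$$(1+AA^\top)^{-1/2}AB^\top(1+BB^\top)^{-1/2}.$$
They vanish for $i>r$, and they are bounded away from one.

### 2.2 Preliminaries

Put $d_0=c_1c_2$ and $d_1=(1-c_1)(1-c_2)$, and define
$$\theta(t)=\frac{(c_1+(1-c_1)t)(c_2+(1-c_2)t)}{t}=d_1t+\frac{d_0}{t}+1-d_0-d_1,\qquad t_c=\sqrt{d_0/d_1}.$$
The edges of the limiting spectrum are $\lambda_\pm=\theta(\pm t_c)$. On $[t_c,1]$ the function $\theta$ increases from $\lambda_+$ to $1$. We set
$$\theta_i=\theta(t_i\vee t_c),\qquad c_{TW}=\big[\lambda_+^2(1-\lambda_+)^2/\sqrt{d_0d_1}\big]^{1/3}.$$
The tails of the noise are described by
$$T_x(t)=\mathbb P(|\hat x|>t),\qquad K_x(t)=\mathbb E(|\hat x|\wedge t)^4=4\int_0^ts^3T_x(s)\,ds,$$
and by the analogous functions $T_y,K_y$.

An event holds *with high probability* if, for every $D$, its probability is at least $1-n^{-D}$ for large $n$. We write $\xi\prec\xi'$ if $|\xi|\le n^\epsilon\xi'$ with high probability for every $\epsilon>0$. These statements are always uniform in deterministic indices.

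Let $\zeta_1>\zeta_2>\cdots$ be the Airy$_1$ point process, that is, the scaling limit of the largest GOE eigenvalues. The variable $\zeta_1$ has the type-1 Tracy–Widom law, each $\zeta_i$ has a continuous distribution, and $\zeta_i\to-\infty$. We use the following Gaussian case of [23, Theorem 2.5].

**Lemma 2.2.** *Suppose that $X$ and $Y$ are Gaussian. There are deterministic $\gamma_i$ with $\lambda_+-\gamma_i\sim((i-1)/n)^{2/3}$ such that $|\lambda_i-\gamma_i|\prec i^{-1/3}n^{-2/3}$ for $i\le (p\wedge q)/2$. Moreover, for every fixed $k$,*
$$\big(n^{2/3}(\lambda_i-\lambda_+)/c_{TW}\big)_{i\le k}\Rightarrow(\zeta_i)_{i\le k}. \tag{2.1}$$

If $Y$ is Gaussian, its row space is uniformly distributed. The lemma therefore remains true conditionally on any $X$ of full rank.

### 2.3 The main results

The roles of the two vectors can be interchanged in the following statements.

**Theorem 2.3.** *Suppose that Assumption 2.1 holds and that, for some $\tau>0$,*
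$$\mathbb E|\hat x|^{2+\tau}<\infty,\qquad \lim_{t\to\infty}t^3T_y(t)=0,\qquad \lim_{t\to\infty}t^{-2}K_x(t)K_y(t)=0. \tag{2.2}$$

*(a) For every fixed $i$, we have $\widetilde\lambda_i-\theta_i\to0$ in probability.*

*(b) Suppose also that, for some fixed $0\le r_+\le r$ and $c>0$, we have $t_i\ge t_c+c$ for $i\le r_+$ and $t_i\le t_c-c$ for $i>r_+$. Then $n^{2/3}(\widetilde\lambda_{r_++i}-\lambda_i)\to0$ in probability for every fixed $i$, and for every fixed $k$,*
$$\big(n^{2/3}(\widetilde\lambda_{r_++i}-\lambda_+)/c_{TW}\big)_{i\le k}\Rightarrow(\zeta_i)_{i\le k}.$$

Condition (2.2) holds if $t^3[T_x(t)+T_y(t)]\to0$, because then $K_x(t)$ and $K_y(t)$ are $o(t)$. Thus Theorem 2.3 contains [18, Theorem 2.14] and [23, Theorem 2.7]. The condition also holds if
$$\mathbb E|\hat x|^a+\mathbb E|\hat y|^b<\infty\quad\text{for some }2<a\le b\text{ with }a+b=6,$$
because then $K_x(t)=o(t^{4-a})$ and $K_y(t)=o(t^{4-b})$ by dominated convergence.

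The converse needs only finite variances.

**Theorem 2.4.** *Suppose that Assumption 2.1 holds. If $\limsup_{t\to\infty}t^6T_x(t)T_y(t)>0$, then*
$$\limsup_{n\to\infty}\mathbb P(\widetilde\lambda_1\ge1-\epsilon)>0\quad\text{for every }\epsilon>0.$$
*If $t^6T_x(t)T_y(t)\to\infty$, then $\widetilde\lambda_1\to1$ in probability.*

**Corollary 2.5.** *Suppose that Assumption 2.1 holds and that $T_y=O(T_x)$ at infinity. Assume either that $T_x=O(T_y)$, or that both tails are regularly varying with indices less than $-2$. Then the following are equivalent:*

1. *$t^6T_x(t)T_y(t)\to0$;*
2. *$\widetilde\lambda_1-\theta_1\to0$ in probability;*
3. *conclusions (a) and (b) of Theorem 2.3 hold.*

*In particular, if $\hat x$ and $\hat y$ have the same law, then (2.1) holds if and only if $t^3\,\mathbb P(|\hat x|>t)\to0$.*

**Remark 2.6.** For standardized Student entries with $\nu_x,\nu_y>2$ degrees of freedom, the transition holds exactly when $\nu_x+\nu_y>6$, whereas (1.1) requires $\nu_x,\nu_y>4$. For irregular tails that are not comparable, we do not claim that (2.2) is necessary. We also do not extend the convergence rates of [18] to the present setting.

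Section 3 introduces the resolvent and states the estimates on it. Theorem 2.3 is proved in Section 4, and Theorem 2.4 and Corollary 2.5 in Section 5. The two local laws are proved in Appendices A and B.

## 3 Linearization method and local laws

Except in Section 5, we assume (2.2). We take $\tau<1$, so that $\hat y$ also has a finite moment of order $2+\tau$. Put $\kappa_x=K_x(\sqrt n)$ and $\kappa_y=K_y(\sqrt n)$. Then
$$\kappa_x,\kappa_y\gtrsim1,\qquad \kappa_y=o(\sqrt n),\qquad \kappa_y(\kappa_x+\kappa_y)=o(n). \tag{3.1}$$

We identify a $2\times2$ matrix with its tensor product with $I_n$ when the dimensions require it. For a pair $(X,Y)$ and $w=E+\mathrm i\eta$, define
$$W=\begin{pmatrix}X&0\\0&Y\end{pmatrix},\qquad J=\begin{pmatrix}-w&1\\1&-w\end{pmatrix},\qquad H(w)=\begin{pmatrix}0&W\\W^\top&-J^{-1}\end{pmatrix},\qquad G=H^{-1}.$$
This is a rescaled form of the linearization in [23], with spectral parameter $z=w^2$.

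Let $\mathcal I_1,\dots,\mathcal I_4$ be the consecutive index sets, of sizes $p,q,n,n$. Let $G_L$ and $G_R$ be the blocks of $G$ on $\mathcal I_1\cup\mathcal I_2$ and $\mathcal I_3\cup\mathcal I_4$. A column $\mu$ of the data has one index in $\mathcal I_3$ and one in $\mathcal I_4$, and $G_{[\mu]}$ denotes the corresponding $2\times2$ block. Set
$$m_\alpha=\frac1n\sum_{a\in\mathcal I_\alpha}G_{aa},\qquad M=\frac1n\sum_\mu G_{[\mu]}=\begin{pmatrix}m_3&h\\h&m_4\end{pmatrix}.$$

Let $S=WW^\top$ and $V=S^{-1/2}W$. Then $VJV^\top=\mathcal A-w$, where $\mathcal A$ is the compression of $J(0)$ to the row space of $W$. Its eigenvalues $\sigma_1\ge\dots\ge\sigma_{p+q}$ are the numbers $\pm\sqrt{\lambda_i}$ and zeros. The Schur complement formula gives
$$G=\begin{pmatrix}0&0\\0&-J\end{pmatrix}+\begin{pmatrix}S^{-1/2}\\JV^\top\end{pmatrix}(\mathcal A-w)^{-1}\begin{pmatrix}S^{-1/2}&VJ\end{pmatrix}. \tag{3.2}$$

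Fix a small $\epsilon>0$ and let
$$\mathbb D=\{E+\mathrm i\eta:\ \epsilon\le E\le1-\epsilon,\ n^{-3/4}\le\eta\le\epsilon^{-1}\}.$$
The next lemma needs no upper bound on $\|W\|$, which may diverge in our setting.

**Lemma 3.1.** *Suppose that $S\ge c_0$ for a constant $c_0>0$. For $w\in\mathbb D$ and every vector $v$,*
$$\|G\|\lesssim\max_k|\sigma_k-w|^{-1},\qquad \|G\|_{HS}^2\lesssim\sum_k|\sigma_k-w|^{-2}, \tag{3.3}$$
$$\operatorname{Im}G\ge0,\qquad \|Gv\|^2\lesssim\|v\|^2+\eta^{-1}\operatorname{Im}(v^*Gv). \tag{3.4}$$
*The bounds (3.3) also hold for real $w\in[\epsilon,1-\epsilon]$.*

*Proof.* The bounds (3.3) follow from (3.2). We have $\operatorname{Im}G=G^*\operatorname{diag}(0,\operatorname{Im}J^{-1})G$ and $\operatorname{Im}J^{-1}\ge c\eta$. This bounds the part $(Gv)_R$ of $Gv$ on $\mathcal I_3\cup\mathcal I_4$. The other part satisfies $W^\top(Gv)_L=v_R+J^{-1}(Gv)_R$, and is bounded using $S\ge c_0$. ∎

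We next describe the limits of $m_\alpha$ and $h$. For $z=w^2\notin[\lambda_-,\lambda_+)$, let $f=f(z)$ be the solution of $\theta(f)=z$ with $|f|\ge t_c$. Define
$$h_c=\frac{d_0}{f}-d_1,\qquad m_{3c}=-\frac{h_c}{w}\big(c_1+(1-c_1)f\big),\qquad m_{4c}=-\frac{h_c}{w}\big(c_2+(1-c_2)f\big),$$
and $m_{1c}=-c_1/m_{3c}$, $m_{2c}=-c_2/m_{4c}$. Using $1-z=-(1-f)h_c$, one checks that
$$m_{3c}m_{4c}=fh_c^2,\qquad M_c:=\begin{pmatrix}m_{3c}&h_c\\h_c&m_{4c}\end{pmatrix}=\big(-J^{-1}-\operatorname{diag}(m_{1c},m_{2c})\big)^{-1}. \tag{3.5}$$
Since $|h_c|\ge d_1(1-t_c)$, the quantities $f$, $h_c$ and $m_{\alpha c}$ all have modulus of order one on $\mathbb D$.

We now remove the coincidences described in the introduction. Let
$$\delta=\max\big\{(\kappa_x\kappa_y/n)^{1/16},\,1/\log n\big\}=o(1).$$
Put $b_\mu=\delta$ if $\max_i|x_{i\mu}|>\delta$, and $b_\mu=n^{1/6}$ otherwise. Define $Y'$ by $y'_{j\mu}=y_{j\mu}\mathbf 1(|y_{j\mu}|\le b_\mu)$. Markov's inequality gives
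$$\mathbb P(y'_{j\mu}\ne y_{j\mu})\le T_y(n^{2/3})+\frac{p\,\kappa_x\kappa_y}{\delta^8n^4}=o(n^{-2}). \tag{3.6}$$
Hence $Y'=Y$ with probability $1-o(1)$, and any given row or column is altered with probability $o(1/n)$. The columns of the pair $(X,Y')$ are independent.

**Definition 3.2.** Let $Y^G$ be an independent $q\times n$ matrix with i.i.d. $N(0,1/n)$ entries. Let $Y^{[j]}$ consist of the first $j$ rows of $Y^G$ and the last $q-j$ rows of $Y'$. A pair is *admissible* if it is obtained from some $(X,Y^{[j]})$ by applying each of the following operations at most once, at a deterministic position:

- deleting a row of the second matrix;
- deleting a column of both matrices;
- setting an entry of the second matrix to zero.

We keep the original values of $n,c_1,c_2$ in all normalizations.

**Lemma 3.3.** *There is a constant $c_0>0$ such that, with high probability, $S\ge c_0$ for every admissible pair. This remains true after deleting any rows and any $\log n$ further columns.*

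*Proof.* Consider an $N\times m$ matrix, $N\ge m$, whose entries are independent and standardized, with uniformly bounded moments of order $2+\tau$. By [5], its smallest singular value is at most $s(\sqrt{N+1}-\sqrt m)$ with probability at most $(Cs)^{N-m+1}+e^{-cN}$. (For tall matrices with i.i.d. entries, see also [21].)

Apply this to the transposes of $X$ and of the hybrids of $Y$ and $Y^G$, after deleting any set of at most $3\log n$ data columns. There are $e^{O(\log^2n)}$ such sets, so a union bound applies. By (3.6) and the independence of the columns, $Y'$ and $Y$ differ in at most $\log n$ columns with high probability. Finally, adding columns or deleting rows cannot decrease the smallest eigenvalue of $S$. ∎

From now on, every resolvent is set to zero when its own matrix $S$ violates $S\ge c_0$. Then $\|G\|\lesssim\eta^{-1}$ always holds on $\mathbb D$. Complements of high probability events therefore contribute $O(n^{-D})$ to all expectations below, and we omit these contributions.

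**Theorem 3.4 (Weak local law).** *There are constants $c,C>0$ such that, for every admissible pair, with high probability,*
$$\|G(w)\|_{\max}\le C\quad\text{and}\quad\max_\alpha|m_\alpha(w)-m_{\alpha c}(w)|\le n^{-c}\quad\text{for all }w\in\mathbb D .$$

Individual diagonal entries need not be close to their average. The next lemma bounds their variance. Its first term loses no factor $n^\epsilon$, which is what allows us to reach the sharp condition.

**Lemma 3.5.** *Let $G$ be the resolvent of $(X,Y^{[j]})$ with the $j$-th row of $Y^{[j]}$ deleted. For $w\in\mathbb D$ and deterministic $\omega\ge(n\eta)^{-1}$,*
$$\mathbb E\Big[\mathbf 1(\|G\|_{HS}\le n\omega)\,\frac1n\sum_{\mu\in\mathcal I_4}|G_{\mu\mu}-m_4|^2\Big]\lesssim\frac{\kappa_x+\kappa_y}{n}+\omega^2 .$$

*Proof.* For $i\in\mathcal I_1\cup\mathcal I_2$, let $\xi_i$ be an untruncated entry of row $i$, and put $s_i=\mathbb E\,\xi_i^2\mathbf 1(|\xi_i|\le1)=(1+o(1))/n$. Define
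$$\Theta=-J^{-1}-\operatorname{diag}\Big(\sum_{i\in\mathcal I_1}s_iG_{ii},\ \sum_{i\in\mathcal I_2}s_iG_{ii}\Big).$$
By Theorem 3.4 and (3.5), $\|\Theta^{-1}\|\lesssim1$ with high probability.

Fix a column $\mu$. Let $G'$ be the resolvent with this column deleted, and let $W_\mu$ consist of the two corresponding columns of $W$. Then $G_{[\mu]}^{-1}=-J^{-1}-W_\mu^\top G'_LW_\mu$. The difference $G_L-G_L'$ has rank at most two and norm $O(\eta^{-1})$. Since $G_{[\mu]}$ and $\Theta^{-1}$ are bounded, it follows that
$$\|G_{[\mu]}-\Theta^{-1}\|\lesssim\omega+\min\{1,\|\mathcal E_\mu\|\},$$
where
$$\mathcal E_\mu=W_\mu^\top G'_LW_\mu-\operatorname{diag}\Big(\sum_{i\in\mathcal I_1}s_iG'_{ii},\ \sum_{i\in\mathcal I_2}s_iG'_{ii}\Big).$$
If $\|G\|_{HS}\le n\omega$, then with high probability $\|G'_L\|_{HS}\le Cn\omega$ and $\|G'_L\|_{\max}\le C$. We condition on any $G'$ with these two properties. It is independent of column $\mu$.

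At a cost $o(1/n)$, we may undo the truncation in column $\mu$. The terms of $\mathcal E_\mu$ that contain two distinct entries of this column have total second moment $O(n^{-2}\|G'_L\|_{HS}^2)=O(\omega^2)$. The remaining terms are the sums $\sum_i(\xi_i^2-s_i)G'_{ii}$. The probability that some $|\xi_i|$ exceeds one is $O((\kappa_x+\kappa_y)/n)$. Otherwise we may replace $\xi_i^2$ by $\xi_i^2\mathbf 1(|\xi_i|\le1)$, and the resulting sums are centered with variance $O((\kappa_x+\kappa_y)/n)$.

This proves the bound with $(\Theta^{-1})_{22}$ in place of $m_4$. The lemma follows because the mean minimizes the sum of squared deviations. ∎

To treat the signal, we only need convergence in probability in finitely many directions.

**Theorem 3.6 (Anisotropic local law).** *Let $G$ be the resolvent of $(X,Y')$, and let $U=\operatorname{diag}(A,B,Z^\top,Z^\top)$. For every deterministic sequence $w\in\mathbb D$,*
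$$U^\top G(w)U-\operatorname{diag}\big(-A^\top A/m_{3c},\ -B^\top B/m_{4c},\ M_c\otimes I_r\big)\to0\quad\text{in probability}.$$

## 4 Proof of Theorem 2.3

By (3.6), we may replace $Y$ by $Y'$. We first prove (2.1) by comparison with $Y^G$, and then add the signal.

### 4.1 Green function comparison

In Sections 4.1 and 4.2 we fix
$$\epsilon_0=1/100,\qquad \eta=n^{-2/3-3\epsilon_0},\qquad \omega=n^{-1/3+4\epsilon_0}.$$
Let $L(w)=\sum_k\log(\sigma_k-w)$, with the principal branch of the logarithm. For $w=E+\mathrm i\eta$ and $w'=E+2\mathrm i\eta$, define
$$\mathcal N(E)=p+q+\frac1\pi\operatorname{Im}\big(2L(w)-L(w')\big),\qquad \mathcal D(E)=\operatorname{Re}\big(L(w')-L(w)\big).$$
The first statistic is a smoothed count of the eigenvalues above $E$. The second measures their density near $E$:
$$\mathcal D(E)=\frac12\sum_k\log\Big(1+\frac{3\eta^2}{|\sigma_k-w|^2}\Big)\sim\sum_k\frac{\eta^2}{|\sigma_k-w|^2}. \tag{4.1}$$

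**Proposition 4.1.** *Fix $k$ and let $E_1,\dots,E_k\in[\epsilon,1-\epsilon]$ be deterministic. Let $F:\mathbb R^{2k}\to[0,1]$ have derivatives up to order four bounded uniformly in $n$. Suppose that $F$ vanishes when any of its last $k$ arguments exceeds $n^{\epsilon_0}$. Then the values of*
$$\mathbb E\,F\big(\mathcal N(E_1),\dots,\mathcal N(E_k),\mathcal D(E_1),\dots,\mathcal D(E_k)\big)$$
*for $(X,Y')$ and for $(X,Y^G)$ differ by $o(1)$.*

The following lemma handles the replacement of a single row.

**Lemma 4.2.** *Fix $m$. Let $Q_1,\dots,Q_m$ be deterministic complex symmetric $n\times n$ matrices with*
$$\operatorname{Tr}Q_l=0,\qquad \|Q_l\|_{\max}\le C,\qquad \|Q_l\|_{HS}\le Cn\omega,$$
*and put $d=n^{-1}\sum_{l,\mu}|(Q_l)_{\mu\mu}|^2$. Let $\Phi:\mathbb C^m\to[0,1]$ be measurable, with real derivatives up to order four bounded by $C$ on the ball of radius $1/2$ about the origin. Let $y$ be a row of $Y$ or of $Y^G$, and let $u=y/\|y\|$, with $u=0$ if $y=0$. Then the two values of $\mathbb E\,\Phi(u^\top Q_1u,\dots,u^\top Q_mu)$ differ by*
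$$O\big(\kappa_yd/n+n^{-21/20}\big).$$

*Proof.* All estimates below hold for both choices of $y$.

**Step 1:** We bound the moments $\beta_{k_1\dots k_v}=\mathbb E\,u_1^{k_1}\cdots u_v^{k_v}$, where $k_\mu\ge1$ and $\sum k_\mu=2k\le8$. Put $\gamma=n^{-1/2}\log n$. We claim that
$$\beta_4\lesssim\kappa_y/n^2,\qquad \beta_{2\dots2}=n^{-v}(1+O(\gamma)),\qquad |\beta_{k_1\dots k_v}|\lesssim n^{-v}\gamma^{\#\{\mu:\,k_\mu\ne2\}}. \tag{4.2}$$

The event $\sum_{\mu>v}y_\mu^2\ge1/2$ has probability at least $1-e^{-cn}$. On it $u_1^4\le4(y_1^4\wedge1)$, which gives the first bound. For the second, expand $\mathbb E(\sum_\mu u_\mu^2)^v=1-O(e^{-cn})$. The terms with a repeated index contribute $O(n\beta_4)=O(\gamma)$.

For the third bound we use $\|y\|^{-2k}=\Gamma(k)^{-1}\int_0^\infty s^{k-1}e^{-s\|y\|^2}ds$, a standard device for self-normalized sums [9]. It gives
$$|\beta_{k_1\dots k_v}|\le e^{-cn}+\int_0^\infty s^{k-1}e^{-s/2}\prod_{\mu=1}^v\big|\mathbb E\,y_1^{k_\mu}e^{-sy_1^2}\big|\,ds .$$
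The tail bound $T_y(t)\lesssim t^{-3}$ implies $\mathbb E(|y_1|^3\wedge|y_1|)\lesssim\gamma/n$. A factor with $k_\mu=1$ is thus $O((1+s)\gamma/n)$, because $\mathbb Ey_1=0$. A factor with $k_\mu=2$ is at most $1/n$. A factor with $k_\mu\ge3$ is $O((1+s^{-(k_\mu-1)/2})\gamma/n)$. The resulting singularity at $s=0$ is at worst $s^{-1/2}$, so (4.2) follows.

**Step 2:** Write $(u^\top Q_lu)_{l\le m}=\xi^d+\xi^o$, separating the diagonal and off-diagonal parts of the $Q_l$. We have $\|\xi^d\|\lesssim1$. Exchangeability and $\operatorname{Tr}Q_l=0$ give
$$\mathbb E\,\xi^d=0,\qquad \mathbb E\|\xi^d\|^2=(\beta_4-\beta_{22})\,nd\lesssim\kappa_yd/n. \tag{4.3}$$

Let $P$ be the cubic Taylor polynomial of $\Phi$ at the origin. Since $\Phi$ is bounded, $|\Phi(\xi)-P(\xi)|\lesssim\|\xi\|^4$ on all of $\mathbb C^m$. Expanding $P$, and using $\|\xi^d\|\lesssim1$ and $2\|\xi^d\|\|\xi^o\|^2\le\|\xi^d\|^2+\|\xi^o\|^4$, we get
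$$\Phi(\xi^d+\xi^o)=P(\xi^o)+\nabla\Phi(0)[\xi^d]+\nabla^2\Phi(0)[\xi^d,\xi^o]+O\big(\|\xi^d\|^2+\|\xi^o\|^4\big). \tag{4.4}$$
We have $\sum_{\mu\ne\nu}|(Q_l)_{\mu\nu}|\lesssim n^2\omega$. By (4.2), the expectations of $\xi^o$ and of the bilinear term in (4.4) are therefore bounded by
$$C\big(|\beta_{11}|+|\beta_{31}|+n|\beta_{211}|\big)n^2\omega\lesssim\gamma^2\omega .$$

**Step 3:** Consider a product of $k\in\{2,3,4\}$ coordinates of $\xi^o$ or their conjugates. Expand it and group the terms by the coincidences among the indices. Each group is a multigraph with $k$ edges, no loops and, say, $v$ vertices. Its expectation is the moment $\beta$ of its degree sequence, multiplied by a sum of products of matrix entries. This sum is $O(n^v\omega^2)$, by the Cauchy–Schwarz inequality for two edges and the entrywise bound for the others.

By (4.2), the two values of $\beta$ differ by $O(n^{-v}\gamma)$ for every graph. The expectations of the quadratic and cubic parts of $P(\xi^o)$ therefore differ by $O(\gamma\omega^2)$.

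For $k=4$, a graph with a degree other than two contributes $O(\gamma\omega^2)$. Any other graph is a union of cycles on four vertices. Its sum is bounded by a product of four Hilbert–Schmidt norms, so it contributes $O(\omega^4)$. Thus $\mathbb E\|\xi^o\|^4\lesssim\gamma\omega^2+\omega^4$.

Since $\gamma^2\omega+\gamma\omega^2+\omega^4\lesssim n^{-21/20}$, the lemma follows from (4.3) and (4.4). ∎

*Proof of Proposition 4.1.* It suffices to compare $Y^{[j-1]}$ and $Y^{[j]}$ with an error $o(1/n)$, uniformly in $j$. By (3.6), we may use the $j$-th row of $Y$ in place of that of $Y'$. The $j$-th row $y$ is then independent of $X$ and of the other rows. In this proof, $G$ and $m_4$ refer to the pair with row $j$ deleted, and its other quantities carry a superscript $(j)$. All matrices have full rank outside an event of probability $o(1/n)$.

The eigenvalues $\sigma_k$ and $\sigma_k^{(j)}$ interlace. The summand defining $\mathcal D$ in (4.1) has total variation $2\log2$ as a function of $\sigma_k$, so $|\mathcal D-\mathcal D^{(j)}|\le2$. Both values of $F$ therefore vanish unless
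$$\max_l\mathcal D^{(j)}(E_l)\le n^{\epsilon_0}+2. \tag{4.5}$$
We condition on a deleted pair that satisfies (4.5) and the conclusions of Lemma 3.3 and Theorem 3.4. By (3.3) and (4.1), we have $\|G\|_{HS}\le n\omega$ at the $2k$ points $E_l+\mathrm i\eta$ and $E_l+2\mathrm i\eta$.

Let $G_4$ be the block of $G$ on $\mathcal I_4$, and put $Q(w)=G_4(w)/m_4(w)-I$. Since $|m_4|\sim1$, these $2k$ matrices satisfy the hypotheses of Lemma 4.2. Apply the Schur complement formula to row $j$ in the identity $\det(WJW^\top)=\det S\,\det(\mathcal A-w)$. With $u=y/\|y\|$, this gives
$$\frac{\det(\mathcal A-w)}{\det(\mathcal A^{(j)}-w)}=-\varrho\,u^\top G_4u=-\varrho\,m_4\,\big(1+u^\top Q(w)u\big),$$
where $\varrho=\|y\|^2\det S^{(j)}/\det S>0$ does not depend on $w$.

By interlacing, $\operatorname{Im}(L-L^{(j)})\in(-\pi,0)$. Hence $\operatorname{Im}u^\top G_4u>0$, and then $\operatorname{Im}m_4>0$ by (3.4). With principal branches we obtain
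$$L(w)=L^{(j)}(w)+\log\varrho+\log(-m_4(w))+\log\big(1+u^\top Q(w)u\big).$$
The term $\log\varrho$ cancels in both $\mathcal N$ and $\mathcal D$. Thus $F$ depends on $y$ only through the $2k$ quadratic forms $u^\top Qu$, by a function $\Phi$ of the kind allowed in Lemma 4.2.

We apply that lemma and then average $d$ using Lemma 3.5. The error in step $j$ is at most
$$\frac{C\kappa_y}{n}\Big(\frac{\kappa_x+\kappa_y}{n}+\omega^2\Big)+Cn^{-21/20}+o(1/n).$$
This is $o(1/n)$ by (3.1), since $\omega^2\le n^{-1/2}$. ∎

### 4.2 The null case

Let $N(E)=\#\{k:\sigma_k>E\}$. We have $\mathcal N(E)=\sum_k\vartheta(\sigma_k-E)$, where $\vartheta$ increases from $0$ to $1$ and
$$\vartheta'(x)=\frac{6\eta^3}{\pi(x^2+\eta^2)(x^2+4\eta^2)}.$$
In particular $|\vartheta(x)-\mathbf 1(x>0)|\le(\eta/|x|)^3$. With $\eta'=n^{-2/3-\epsilon_0}$, this and (4.1) give
$$N(E+\eta')-Cn^{-2\epsilon_0}\mathcal D(E)\le\mathcal N(E)\le N(E-\eta')+Cn^{-2\epsilon_0}\mathcal D(E). \tag{4.6}$$

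Let $E_l=\sqrt{\lambda_+}+O(n^{-2/3})$ for $l\le k$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1/3]$ and $\chi=0$ on $[2/3,\infty)$. For $(X,Y^G)$, the rigidity estimate in Lemma 2.2 and (4.1) give $\mathcal D(E_l)\prec1$. Proposition 4.1, applied to $\prod_l\chi(3n^{-\epsilon_0}\mathcal D(E_l))$, then shows that
$$\max_l\mathcal D(E_l)\le n^{\epsilon_0}/3$$
with probability $1-o(1)$ in both models. On this event, (4.6) implies
$$\prod_{l}\mathbf 1(\sigma_l\le E_l-\eta')\le\prod_l\chi\big(\mathcal N(E_l)-l+1\big)\,\chi\big(n^{-\epsilon_0}\mathcal D(E_l)\big)\le\prod_l\mathbf 1(\sigma_l\le E_l+\eta').$$
Apply Proposition 4.1 to the middle expression, with $E_l=(\lambda_++c_{TW}s_ln^{-2/3})^{1/2}\pm\eta'$ for fixed $s_1,\dots,s_k$. Shifts of order $\eta'$ do not affect the Gaussian limit in Lemma 2.2. This proves (2.1) under condition (2.2).

### 4.3 Finite rank correlations

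It suffices to prove the theorem along subsequences on which $A^\top A$ and $B^\top B$ converge. The $t_i$ are continuous functions of these two matrices, so they converge too.

**Step 1:** We derive a counting formula. Let $n_\pm(\cdot)$ be the numbers of positive and negative eigenvalues, and let $\widetilde N(E)=\#\{i:\widetilde\lambda_i>E^2\}$. For $E\in(0,1)$, additivity of inertia under Schur complements gives $n_+(H(E))=n+N(E)$. The linearization of $(\mathcal X,\mathcal Y)$ is $H+U\Sigma U^\top$, where $\Sigma=\left(\begin{smallmatrix}0&I_{2r}\\I_{2r}&0\end{smallmatrix}\right)$. Compute the inertia of
$$\begin{pmatrix}H&U\\U^\top&-\Sigma\end{pmatrix}$$
from each of its two Schur complements. For $E\notin\{\sigma_k\}$ we obtain
$$\widetilde N(E)=N(E)+n_-(\mathcal F(E))-2r,\qquad \mathcal F=\Sigma+U^\top GU. \tag{4.7}$$
In particular $\widetilde\lambda_i\ge\lambda_{i+2r}$.

**Step 2:** Let $\mathcal F_c$ be $\Sigma$ plus the deterministic matrix in Theorem 3.6. For real $E\in[\sqrt{\lambda_+},1)$ we have $f\in[t_c,1)$, $m_{3c},m_{4c}>0$ and $\det M_c<0$. Repeat Step 1 with $\operatorname{diag}(-m_{3c}I_p,-m_{4c}I_q,M_c^{-1}\otimes I_r)$ in place of $H$, and $\operatorname{diag}(A,B,I_r,I_r)$ in place of $U$. This gives $n_-(\mathcal F_c)-2r=n_+(\mathcal T)$, where
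$$\mathcal T=-\begin{pmatrix}m_{3c}(1+AA^\top)&h_cAB^\top\\h_cBA^\top&m_{4c}(1+BB^\top)\end{pmatrix}.$$
It also shows that $\mathcal F_c$ is singular exactly when $\mathcal T$ is. Since $m_{3c}m_{4c}=fh_c^2$, we conclude that
$$n_-(\mathcal F_c(E))-2r=\#\{i:t_i>f(E^2)\}, \tag{4.8}$$
and that $\mathcal F_c(E)$ is invertible unless $f(E^2)$ equals some $t_i$. The same holds for the limiting values of the parameters.

**Step 3:** Let $E=E_n$ be deterministic and converge to a point of $[\lim\sqrt{\lambda_+},1)$, and choose $\epsilon$ so small that this point lies in $(\epsilon,1-\epsilon)$. Now put $\eta=n^{-3/4}$ and $w=E+\mathrm i\eta$. Suppose that $\min_k|\sigma_k-E|\ge\eta$ with probability $1-o(1)$.

On this event $\|G(E)\|\lesssim\eta^{-1}$, while $\|H(w)-H(E)\|\lesssim\eta$. The resolvent identity therefore gives $\|G(E)v\|\lesssim\|G(w)v\|$. Using it again together with (3.4), we get, for real $v$,
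$$|v^\top(G(E)-G(w))v|\lesssim\eta\|G(w)v\|^2\lesssim\eta\|v\|^2+\operatorname{Im}v^\top G(w)v .$$
By Theorem 3.6, $\mathcal F(w)$ converges in probability to the real matrix $\lim\mathcal F_c(w)$. The last display shows that $\mathcal F(E)$ has the same limit. If $f_\infty=\lim f(w^2)$ differs from every $\lim t_i$, then (4.7) and (4.8) yield
$$\widetilde N(E)=N(E)+\#\{i:\lim t_i>f_\infty\}\quad\text{with probability }1-o(1). \tag{4.9}$$

**Step 4:** Take a fixed $E$ with $\lim\lambda_+<E^2<1$ and $E^2\ne\lim\theta_i$ for all $i$. By (2.1), Step 3 applies and $N(E)=0$ with probability $1-o(1)$. So (4.9) reads $\widetilde N(E)=\#\{i:\lim\theta_i>E^2\}$. Together with $\widetilde\lambda_i\ge\lambda_{i+2r}$, this proves (a).

For (b), take $E^2=\lambda_++c_{TW}sn^{-2/3}$ with $s$ fixed. Step 3 applies by (2.1), because the $\zeta_i$ have no atoms and tend to $-\infty$. Here $f_\infty=\lim t_c$, so $\widetilde N(E)=N(E)+r_+$ with probability $1-o(1)$. The events $\{\widetilde\lambda_{r_++i}\le E^2\}$ and $\{\lambda_i\le E^2\}$ thus agree with probability $1-o(1)$. Let $s$ range over a fine finite grid and use the tightness in (2.1). This gives $n^{2/3}(\widetilde\lambda_{r_++i}-\lambda_i)\to0$ in probability, and (b) follows. ∎

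## 5 Proof of Theorem 2.4 and Corollary 2.5

*Proof of Theorem 2.4.* Fix a large constant $L$. Let $\Omega_\mu$ be the event that column $\mu$ contains an entry of $X$ and an entry of $Y$ both exceeding $L$ in modulus. These events are independent. Since $nT_x(L\sqrt n)$ and $nT_y(L\sqrt n)$ are at most $L^{-2}$,
$$c\,n^2T_x(L\sqrt n)T_y(L\sqrt n)\le\mathbb P(\Omega_\mu)\le1/2 .$$

Condition on the first $\mu$ for which $\Omega_\mu$ occurs, and on that column of $X$ and $Y$. Choose $i,j$ with $|x_{i\mu}|,|y_{j\mu}|>L$. Every other column is conditioned on an event of probability at least $1/2$, and $Z$ is unaffected. Row $i$ of $\mathcal X$ is therefore $x_{i\mu}e_\mu$ plus a vector whose squared norm has conditional mean $O(1)$. The same is true for row $j$ of $\mathcal Y$.

With conditional probability at least $1-C/L$, both remainders have norm at most $\sqrt L$. Both rows then make an angle at most $\arcsin L^{-1/2}$ with the line $\mathbb Re_\mu$, so $\widetilde\lambda_1\ge(1-2/L)^2$. Hence
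$$\mathbb P(\widetilde\lambda_1\ge1-4/L)\ge(1-C/L)\Big(1-\exp\big(-c\,n^3T_x(L\sqrt n)T_y(L\sqrt n)\big)\Big).$$
If $t^6T_x(t)T_y(t)$ is bounded below along a sequence $t\to\infty$, take $n=\lfloor t^2/L^2\rfloor$ to get the first claim. For the second, let $n\to\infty$ and then $L\to\infty$. ∎

*Proof of Corollary 2.5.* Statement 3 contains statement 2. Statement 2 implies statement 1 by Theorem 2.4, because $\theta_1$ is bounded away from one. It remains to deduce (2.2) from statement 1.

Since $T_y=O(T_x)$, we have $t^3T_y(t)\to0$. If the tails are comparable, then also $t^3T_x(t)\to0$, and (2.2) follows. Suppose instead that they are regularly varying with indices $-\alpha$ and $-\beta$, so that $2<\alpha\le\beta$. The moment condition in (2.2) is then clear. If $\beta<4$, Karamata's theorem gives $K_x(t)K_y(t)\lesssim t^8T_x(t)T_y(t)=o(t^2)$. If $\beta\ge4$, then $K_y(t)\le t^{o(1)}$ and $K_x(t)\lesssim t^{2-c}$, which also suffices.

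The last assertion is the case $r=0$, since (2.1) implies statement 2. ∎

## Appendix A. Proof of Theorem 3.4

**Step 1:** We group the large entries into clusters. Put $\phi=n^{-\tau/20}$, and call an entry *large* if its modulus exceeds $\phi$. Every entry $\xi$ of $X$, $Y$ or $Y^G$ satisfies
$$\mathbb E|\xi|^k\mathbf 1(|\xi|>\phi)\le n^{-1-\tau/4},\qquad k=0,1,2. \tag{A.1}$$
Form a graph whose vertices are the rows of the two matrices and their common columns. Join a row to a column if the corresponding entry is large before truncation. A *cluster* $\mathcal C$ is the set of indices of $H$ belonging to one connected component, where a column contributes both of its indices.

Let $K=\lfloor\delta^{-1/2}\rfloor$, so that $K\to\infty$ and $K\le\log n$. By counting trees, some component has more than $K$ vertices with probability at most $(2en)^{K+1}n^{-(1+\tau/4)K}$. Together with Chernoff's bound, this shows that with high probability:

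- every component has at most $K$ vertices;
- there are at most $n^{1-\tau/8}$ edges;
- no Gaussian entry is large.

We condition on the positions and values of the large entries, assuming these three properties. Since $\delta>\phi$, this conditioning determines which entries are removed in $Y'$. The other entries remain independent and bounded by $\phi$. By (A.1), they have mean $O(n^{-1-\tau/4})$ and second moment $n^{-1}+O(n^{-1-\tau/4})$, apart from at most one entry that was set to zero.

**Step 2:** Let $X_*,Y_*,W_*,H_*$ be obtained from the admissible pair by keeping only its large entries. Put
$$\mathcal S=\operatorname{diag}(m_3I,m_4I,m_1I,m_2I),$$
and define $\mathcal S_c$ in the same way from the $m_{\alpha c}$. The matrix $H_*-\mathcal S_c$ is block diagonal with respect to the clusters. We claim that
$$\|(H_*-\mathcal S_c)^{-1}\|\le C_0\quad\text{on }\mathbb D, \tag{A.2}$$
where $C_0$ does not depend on the sizes of the large entries.

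By (3.5), the lower right block of $H_*-\mathcal S_c$ is $M_c^{-1}$. With $R=(1+W_*W_*^\top)^{1/2}$, its Schur complement is
$$-R\begin{pmatrix}m_{3c}&h_c\mathcal K\\h_c\mathcal K^\top&m_{4c}\end{pmatrix}R,\qquad \mathcal K=(1+X_*X_*^\top)^{-1/2}X_*Y_*^\top(1+Y_*Y_*^\top)^{-1/2}.$$
Let $X_1$ keep the columns of $X_*$ whose entries are all at most $\delta$ in modulus. Let $Y_2$ keep the complementary columns of $Y_*$. Then $X_*Y_*^\top=X_1Y_*^\top+X_*Y_2^\top$. By the definition of $Y'$, the entries of $Y_2$ are also bounded by $\delta$. Both $X_1$ and $Y_2$ have at most $K$ nonzero entries in each row and column. Hence
$$\|\mathcal K\|\le\|X_1\|+\|Y_2\|\le2K\delta=o(1).$$
The middle factor of the Schur complement thus has a bounded inverse. Since $\|R^{-1}\|\le1$ and $\|R^{-1}W_*\|\le1$, the block inversion formula gives (A.2).

**Step 3:** For a cluster $\mathcal C$, let $G^{(\mathcal C)}$ be the resolvent with $\mathcal C$ deleted, and let $\Gamma=H_{\mathcal C^c\mathcal C}$. On the event in Lemma 3.3,
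$$\begin{aligned}G_{\mathcal C\mathcal C}&=\big(H_{\mathcal C\mathcal C}-\Gamma^\top G^{(\mathcal C)}\Gamma\big)^{-1},\qquad G_{\mathcal C^c\mathcal C}=-G^{(\mathcal C)}\Gamma G_{\mathcal C\mathcal C},\\ G_{\mathcal C^c\mathcal C^c}&=G^{(\mathcal C)}+G^{(\mathcal C)}\Gamma G_{\mathcal C\mathcal C}\Gamma^\top G^{(\mathcal C)}.\end{aligned} \tag{A.3}$$
The random entries of $\Gamma$ are distinct non-large entries of the data, and they are independent of $G^{(\mathcal C)}$.

We use the following bounds from [7, Lemma 3.8]. Suppose that $\xi$ has $O(n)$ independent centered entries of size $O(\phi)$ and variance $O(1/n)$. Then, for a deterministic vector $b$ and matrix $Q$,
$$b^\top\xi\prec\phi\|b\|_\infty+n^{-1/2}\|b\|,\qquad \xi^\top Q\xi-\sum_aQ_{aa}\mathbb E\xi_a^2\prec\phi\|Q\|_{\max}+n^{-1}\|Q\|_{HS}. \tag{A.4}$$
These bounds persist for means of size $O(1/n)$, as one sees by centering and applying the first bound to the cross terms. Bilinear forms are covered by concatenating two vectors. We apply (A.4) to the columns of $\Gamma$, for all clusters and all $w$ in an $n^{-10}$-net of $\mathbb D$. The bound $\|\partial_wG^{(\mathcal C)}\|\lesssim\eta^{-2}$ extends the result to all of $\mathbb D$. The rest of the proof is deterministic.

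Let $\Lambda(w)$ be the largest modulus of an entry of $G$ or of any $G^{(\mathcal C)}$. By (3.3), we can fix $C_1>2C_0+1$ such that $\Lambda<C_1$ when $\eta=\epsilon^{-1}$. Suppose that $\Lambda(w)\le C_1$. By (3.4), every column of $G^{(\mathcal C)}$ has squared norm $O(\eta^{-1})$. The errors in (A.4) are then $O(\phi+(n\eta)^{-1/2})$, and $(n\eta)^{-1/2}\le n^{-1/8}$.

After padding $G^{(\mathcal C)}$ with zeros, $G-G^{(\mathcal C)}$ has rank at most $2K$ and norm $O(\eta^{-1})$. So deleting $\mathcal C$ changes each $m_\alpha$ by $O(K/(n\eta))$. We conclude that
$$\|G^{(\mathcal C)}\Gamma\|_{\max}\le n^{-c},\qquad \big\|(G_{\mathcal C\mathcal C})^{-1}-(H_*-\mathcal S)_{\mathcal C\mathcal C}\big\|\le n^{-c}. \tag{A.5}$$

All but $O(n^{1-\tau/8})$ vertices are isolated. Multiply the second estimate by $G_{\mathcal C\mathcal C}$ and average over the isolated vertices. Up to errors $O(n^{-c})$, this gives
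$$m_1m_3=-c_1,\qquad m_2m_4=-c_2,\qquad \big(-J^{-1}-\operatorname{diag}(m_1,m_2)\big)M=I .$$
With $z=w^2$ and the same accuracy, the entries of the last equation yield
$$wm_3+h=-(1-c_1)(1-z),\qquad wm_4+h=-(1-c_2)(1-z), \tag{A.6}$$
and $m_3(wh+m_4)=c_1(1-z)h$. Eliminating $m_3$ and $m_4$, we get
$$\big|h^2+(2-c_1-c_2-z)h+d_1(1-z)\big|\le n^{-2c'} \tag{A.7}$$
for some $c'>0$.

**Step 4:** The roots of the polynomial in (A.7) are $h_c$ and $h_-=d_1(f-1)$, so $h$ is within $n^{-c'}$ of one of them. Their distance is $|(w^2-\lambda_-)(w^2-\lambda_+)|^{1/2}$, which increases with $\eta$ for fixed $E$.

Fix $E$, and let $\eta_*\ge n^{-3/4}$ be minimal such that $\Lambda\le C_1$ for all $\eta\in[\eta_*,\epsilon^{-1}]$. At $\eta=\epsilon^{-1}$, (3.2) gives $|h|\le\|J\|+\|J\|^2/\eta\le6\eta$, whereas $|h_-|\ge\eta^2-4$. Since $\epsilon$ is small, $h$ is close to $h_c$ there. By continuity it stays within $n^{-c'}$ of $h_c$ as $\eta$ decreases, as long as the roots are more than $2n^{-c'}$ apart. From then on it is within $3n^{-c'}$ of both roots. By (A.6) and the equations for $m_1,m_2$, we obtain $m_\alpha=m_{\alpha c}+O(n^{-c})$ on $[\eta_*,\epsilon^{-1}]$.

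Now (A.2) and (A.5) give $\|G_{\mathcal C\mathcal C}\|\le2C_0$ at $\eta_*$. By (A.3) and (A.5), the entries of $G_{\mathcal C^c\mathcal C}$ and of $G_{\mathcal C^c\mathcal C^c}-G^{(\mathcal C)}$ are $o(1)$. Thus $\Lambda\le2C_0+1<C_1$ at $\eta_*$. This forces $\eta_*=n^{-3/4}$ and proves the theorem. ∎

## Appendix B. Proof of Theorem 3.6

We use approximate integration by parts, in the spirit of [11]. We apply it only to the entries of $Y'$, because $\hat x$ may have far fewer than three moments.

**Step 1:** Let $\Pi_X$ be the inverse of $H|_{Y=0}-\operatorname{diag}(0,m_{4c}I_q,0,m_{2c}I_n)$, and set $\Pi_X=0$ unless $XX^\top\ge c_0$. Put $\mathbf p=(m_{3c},h_c)^\top$, and let the subscript $R$ stand for $\mathcal I_3\cup\mathcal I_4$. By (3.5) and block inversion, the nonzero blocks of the symmetric matrix $\Pi_X$ are determined by
$$\begin{aligned}(\Pi_X)_{11}&=-\frac{1-c_1}{m_{3c}}(XX^\top)^{-1},&(\Pi_X)_{1R}&=\frac{\mathbf p^\top}{m_{3c}}\otimes(XX^\top)^{-1}X,\\(\Pi_X)_{22}&=-\frac{I_q}{m_{4c}},&(\Pi_X)_{RR}&=M_c\otimes I_n+\frac{\mathbf p\mathbf p^\top}{(1-c_1)m_{3c}}\otimes(c_1-P_X).\end{aligned} \tag{B.1}$$
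In particular $\|\Pi_X\|\lesssim1$.

Define the finite number $\Lambda=1+\sup\|a^*G(w)b\|_{L^2}$, where the supremum is over $w\in\mathbb D$ and all $X$-measurable unit vectors $a,b$. Let $v$ be a real $X$-measurable unit vector, and put $D=v^\top(G-\Pi_X)v$. We will prove that
$$\mathbb E|D|^2\lesssim n^{-c}\Lambda^2. \tag{B.2}$$
By polarization, this gives $\Lambda\lesssim1+n^{-c/2}\Lambda$. Hence $\Lambda\lesssim1$ and $\mathbb E|D|^2\lesssim n^{-c}$.

Write $G_{av}=e_a^\top Gv$ and $\mathcal L=\max_a|G_{av}|$. We have
$$\|D\|_{L^2}\lesssim\Lambda,\qquad \big\|\,\|Gv\|\,\big\|_{L^4}\lesssim(\Lambda/\eta)^{1/2},\qquad \|\mathcal L\|_{L^4}\lesssim\Lambda^{1/2}\log n. \tag{B.3}$$
The first bound is immediate, and the second follows from (3.4). For the third, Theorem 3.4 and (3.4) give $|\partial_\eta G_{av}|\lesssim\|Ge_a\|\|Gv\|\lesssim\eta^{-1/2}\|Gv\|$. Integrate this from $\eta$ to $\epsilon^{-1}$ and use Minkowski's inequality.

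Put $u=\Pi_Xv$, and let $u^{(2)},u^{(4)}$ be its restrictions to $\mathcal I_2,\mathcal I_4$. The resolvent identity gives
$$-D=\sum_{j\in\mathcal I_2,\ \mu\in\mathcal I_4}y'_{j\mu}\psi_{j\mu}+\big(m_{4c}u^{(2)}+m_{2c}u^{(4)}\big)^\top Gv,\qquad \psi_{j\mu}=u_jG_{\mu v}+u_\mu G_{jv}. \tag{B.4}$$
We multiply this by $\overline D$ and take expectations.

**Step 2:** We first discard the largest entries. Put $\varpi_{j\mu}=|u_j|+|u_\mu|$ and $\tilde y_{j\mu}=y'_{j\mu}\mathbf 1(|y'_{j\mu}|\le n^{1/16})$. Replacing $y'_{j\mu}$ by $\tilde y_{j\mu}$ in the explicit factor of (B.4) changes the sum by at most $\mathcal L\,\Xi$, where
$$\Xi=\sum_{j,\mu}\varpi_{j\mu}|y_{j\mu}|\mathbf 1\big(n^{1/16}<|y_{j\mu}|\le n^{1/6}\big).$$
We have $\sum\varpi_{j\mu}\lesssim n^{3/2}$, $\sum\varpi_{j\mu}^4\lesssim n$ and $\mathbb P(|y_{j\mu}|>s)\lesssim n^{-3/2}s^{-3}$. Rosenthal's inequality for nonnegative variables, applied conditionally on $X$, gives $\|\Xi\|_{L^4}\lesssim n^{-1/8}+n^{-1/12}$. By (B.3), $\mathbb E[\mathcal L\,\Xi\,|D|]\lesssim n^{-c}\Lambda^2$.

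**Step 3:** Fix $(j,\mu)$ and drop these subscripts, writing $y=y'_{j\mu}$. Let $G(s)$ be the resolvent with this entry set to $s$, and put $\Delta=e_je_\mu^\top+e_\mu e_j^\top$. Define
$$g(s)=\psi(s)\overline{D(s)},\qquad \ell(s)=|G_{jv}(s)|+|G_{\mu v}(s)|,\qquad \mathcal Q(s)=\varpi\,\ell(s)\big(|D(s)|+\ell(s)^2\big).$$
Derivatives in $s$, written with a dot, are computed from $\dot G=-G\Delta G$. By Theorem 3.4, both $G(0)$ and $G(y)$ have bounded entries with high probability. Hence $|g|+|\dot g|\lesssim\mathcal Q$ at $s=0$ and at $s=y$. We use the exact identities
$$G(y)=G(0)-yG(y)\Delta G(0)=G(0)-yG(0)\Delta G(0)+y^2G(0)\Delta G(y)\Delta G(0).$$
They show that $|\psi(y)-\psi(0)|\lesssim|y|\varpi\ell(0)$. They also show that the first order Taylor remainders of $\psi$ and $D$ are $O(y^2\varpi\ell(0))$ and $O(y^2\ell(0)^2)$. Therefore
$$|g(y)-g(0)-y\dot g(0)|\lesssim y^2(1+|y|)\mathcal Q(0).$$
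For $|y|\le1$, the same identities, also used with $0$ and $y$ interchanged, give
$$|\dot g(y)-\dot g(0)|\lesssim|y|\mathcal Q(0),\qquad \mathcal Q(0)\lesssim\mathcal Q(y). \tag{B.5}$$

Let $\mathbb E_X$ denote expectation given $X$, and put $\nu=n^{-3/2+1/16}$. Since $b_\mu\ge1/\log n$, the tail bound yields
$$|\mathbb E_X\tilde y|+|\mathbb E_X\tilde y^2-n^{-1}|+\mathbb E_X|\tilde y|^3(1+|\tilde y|)\lesssim\nu .$$
Given $X$, the variable $y$ is independent of $G(0)$. Consequently,
$$\mathbb E[\tilde y\,g(y)]=n^{-1}\mathbb E\dot g(0)+O(\nu\,\mathbb E\mathcal Q(0)).$$
We now use (B.5), this independence, and the bounds $\mathbb E_X|y|\le n^{-1/2}$ and $\mathbb P(|y|>1\mid X)\lesssim n^{-3/2}$. They give $\mathbb E\mathcal Q(0)\le2\,\mathbb E[\mathcal Q(0)\mathbf 1(|y|\le1)]\lesssim\mathbb E\mathcal Q(y)$, and then
$$\mathbb E[\tilde y\,g(y)]=n^{-1}\mathbb E\dot g(y)+O\Big(\mathbb E\big[\big(\nu+n^{-1}\mathbf 1(|y|>1)\big)\mathcal Q(y)\big]\Big). \tag{B.6}$$

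We sum (B.6) over $j,\mu$. The Cauchy–Schwarz inequality gives
$$\sum_{j,\mu}\mathcal Q(y)\lesssim n\|Gv\|\,(|D|+\mathcal L^2).$$
By Step 1 of Appendix A, each row and column has at most $\log n$ entries exceeding one in modulus. Thus
$$\sum_{j,\mu}\mathbf 1(|y|>1)\mathcal Q(y)\lesssim n^{1/2}(\log n)\,\mathcal L\,(|D|+\mathcal L^2).$$
By (B.3) and $\eta\ge n^{-3/4}$, the errors in (B.6) sum to $O(n^{-1/16}(\log n)^2\Lambda^{3/2})$.

For the main term we use $\dot D=-2G_{jv}G_{\mu v}$ and find
$$\frac1n\sum_{j,\mu}\dot g(y)=-\big(m_4u^{(2)}+m_2u^{(4)}\big)^\top Gv\;\overline D+O\Big(\frac1n\sum_{\alpha=2,4}\Big[\|Gu^{(\alpha)}\|\|Gv\||D|+\|Gv\|^2\,|(u^{(\alpha)})^*Gv|\Big]\Big).$$
By (3.4), the error has expectation $O(\Lambda^2/(n\eta))$. By Theorem 3.4, the leading term cancels the contribution of the last term of (B.4), up to $O(n^{-c}\Lambda^2)$ in expectation. This proves (B.2).

**Step 4:** Conditioning on $Z$, we now have $U^\top(G-\Pi_X)U\to0$ in probability. Since $Z$ is independent of $X$, the weak law of large numbers and a variance bound for the off-diagonal terms give
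$$ZZ^\top-I_r\to0,\qquad ZP_XZ^\top-c_1I_r\to0,\qquad A^\top(XX^\top)^{-1}XZ^\top\to0$$
in probability. In view of (B.1), it remains to show that
$$v^\top(XX^\top)^{-1}v-(1-c_1)^{-1}\to0\quad\text{in probability} \tag{B.7}$$
for deterministic unit vectors $v\in\mathbb R^p$.

Fix $s>0$. Let $R=(XX^\top+s)^{-1}$, and let $R_\mu$ be the same matrix with the column $x_\mu$ removed. Then
$$|v^\top(R-R_\mu)v|\le\min\{s^{-1},(v^\top R_\mu x_\mu)^2\}.$$
Moreover, $\mathbb E|b^\top x_\mu|^{2+\tau}\lesssim\|b\|^{2+\tau}n^{-1-\tau/2}$ for deterministic $b$. The Efron–Stein inequality therefore gives $\operatorname{Var}(v^\top Rv)=O(n^{-\tau/2})$, uniformly in $v$. Hence $n^{-1}\operatorname{Tr}R$ differs from its mean $\varrho$ by $o(1)$ in probability. By the weak law of large numbers, so does $x_\mu^\top R_\mu x_\mu$.

Take expectations in the identity
$$1-s\,v^\top Rv=\sum_\mu\frac{(v^\top R_\mu x_\mu)(x_\mu^\top v)}{1+x_\mu^\top R_\mu x_\mu}.$$
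The numerators multiplied by $n$ are uniformly integrable, so
$$\mathbb E\,v^\top Rv=\big(s+(1+\varrho)^{-1}\big)^{-1}+o(1).$$
By Lemma 3.3, $\varrho$ is bounded independently of $s$ for large $n$. The right side is thus $1+\varrho+O(s)+o(1)$. Averaging over the coordinate vectors gives $\varrho=c_1(1+\varrho)+O(s)+o(1)$, that is, $1+\varrho=(1-c_1)^{-1}+O(s)+o(1)$. Finally, $\|R-(XX^\top)^{-1}\|\lesssim s$ with high probability. Letting $s\to0$ proves (B.7). ∎
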